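\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ndd}{ndd}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Optimal bounds for the number of distances]{Optimal bounds for the number of distinct distances in valued field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blaszczok and Kuhlmann proved that the Artin--Schreier defect extensions of a valued function field of transcendence degree $n$ over a perfect, trivially valued field have at most $2n$ distances modulo the value group. They asked whether finiteness persists for all elements of bounded degree. We show that for $n\geq 2$ the optimal bound in their theorem is $2n-1$. We answer their question affirmatively for these function fields, with the optimal bound for every degree. For general valued fields of finite rank and finite $p$-degree the answer is negative. We also show that an extension with defect $p^m$ has at most $m$ distances modulo the value group, whatever its ramification.
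\end{abstract}
\maketitle

\section{Introduction}
For a valued field $(K,v)$ we write $vK$ for the value group, $\widetilde{vK}$ for its divisible hull, and $Kv$ for the residue field. The residue characteristic will always be $p>0$. We extend $v$ to the algebraic closure $\tilde K$ and let $K^h\subseteq\tilde K$ be the henselization. An algebraic extension $(L|K,v)$ is a \textbf{uv--extension} if $v$ extends uniquely from $K$ to $L$. If it is also finite, its \textbf{defect} is
\[
d(L|K,v)\>=\>\frac{[L:K]}{(vL:vK)[Lv:Kv]}\>.
\]
An extension is \textbf{immediate} if it changes neither the value group nor the residue field.

An element $a\in\tilde K$ is \textbf{weakly immediate} over $K$ if $v(a-K)=\{v(a-c)\mid c\in K\}$ has no largest element. The initial segment of $\widetilde{vK}$ generated by this set is then the \textbf{distance} $\dist(a,K)$. Distances underlie Kuhlmann's classification of Artin--Schreier defect extensions \cite{Ku3}. Multiplying $a$ by $c\in K^\times$ shifts its distance by $vc$, so distances are counted modulo $vK$. We consider three such counts:
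\begin{itemize}
\item $\ndd(L|K,v)$, for the weakly immediate elements of a given extension $L$;
\item $\ndd_{\rm AS}(K,v)$, for the elements outside $K$ of all Artin--Schreier defect extensions of $K$;
\item $\ndd_k(K,v)$, where $k\geq 1$, for all weakly immediate $a\in\tilde K$ such that $(K(a)|K,v)$ is a uv--extension of degree $<p^{k+1}$.
\end{itemize}
Our examples use only elements of degree $\leq p^k$. So all results on $\ndd_k$ also hold with this degree condition, which is the one used in \cite{BK}.

Answering a question of Piltant, Blaszczok and Kuhlmann \cite[Theorem~1]{BK} proved that $\ndd_{\rm AS}(K,v)\leq 2n$ for a function field of transcendence degree $n$ over a perfect, trivially valued field. For $n=2$, Cutkosky \cite{C} constructs Artin--Schreier defect extensions with one prescribed distance, and records the bound $4$. For elements of bounded degree, \cite[Theorem~24]{BK} gives a bound only modulo $\widetilde{vK}$. Whether the number modulo $vK$ is finite, and how to bound it, is posed as an open problem in the introduction of \cite{BK}.

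We determine the optimal bounds in both problems. For a torsion free abelian group $\Delta$ with divisible hull $\widetilde\Delta$, set
\[
P_k(\Delta)\>:=\>\#\{\alpha\in\widetilde\Delta/\Delta\mid (p^j-1)\alpha=0\mbox{ for some }j\in\{1,\ldots,k\}\}\>.
\]
For instance, $P_1(\Z^s)=(p-1)^s$ and $P_2(\Z^s)=(p^2-1)^s$.

\begin{theorem}\label{MT1}
Take a valued function field $(K|K_0,v)$ of transcendence degree $n\geq 2$, where $K_0$ is perfect of characteristic $p$ and trivially valued. Then:

\smallskip\noindent
a) \ $\ndd_{\rm AS}(K,v)\leq 2n-1$.

\smallskip\noindent
b) \ $\ndd_k(K,v)\leq kn+\max\{P_k(\Z^{n-1}),\,n-1\}$ for every $k\geq 1$.

\smallskip\noindent
For all $K_0$, $n$ and $k$, each of the two bounds is attained by some valuation on the rational function field in $n$ variables over $K_0$.
\end{theorem}

For $n\leq 1$ there is no defect, and both numbers are $0$. For surfaces, the maximum is $3$ for Artin--Schreier extensions and $p+1$ for all extensions of degree $p$. The inequality in a) follows quickly from \cite{BK} and \cite{Ku2}; the work in that part lies in showing that it is optimal. The inequality in b) comes from the next theorem, which answers the open problem. Recall that $K$ has \textbf{finite $p$-degree} if $K^{1/p}|K$ is finite.

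\begin{theorem}\label{MT2}
a) \ Take a valued field $(K,v)$ of characteristic $p$, of finite $p$-degree and of finite rank $r$. Let $\Delta_1,\ldots,\Delta_r$ be the quotients of consecutive convex subgroups of $vK$, and write $d(K^{1/p}|K,v)=p^m$. Then
\[
\ndd_k(K,v)\>\leq\> km+P_k(\Delta_1)+\cdots+P_k(\Delta_r)\>.
\]
In particular, $\ndd_k(K,v)$ is finite if $vK$ has finite rational rank, or if $p^k=2$.

\smallskip\noindent
b) \ If $p^k>2$, then there is a perfect valued field of characteristic $p$ and rank $1$ for which $\ndd_k(K,v)$ is infinite.
\end{theorem}

For a single finite uv--extension with defect $p^m$, \cite[Theorem~19]{BK} bounds $\ndd(L|K,v)$ by $m\cdot[L:K]!/p^m$, and by $m\cdot(vL:vK)$ in the normal case. We remove the additional factors, also in mixed characteristic.

\begin{theorem}\label{MT3}
Take a finite uv--extension $(L|K,v)$ with $d(L|K,v)=p^m$. Then $\ndd(L|K,v)\leq m$. This bound is attained for all $p$ and $m$.
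\end{theorem}

The difficulty in counting modulo $vK$ is that distinct classes of distances merge when the value group grows. We therefore count dimensions of vector spaces of approximations, which are introduced in Section~\ref{sectrank}. In Section~\ref{sectLK} we show that an extension with defect $p^m$ lowers the dimension by at most $m$. In Section~\ref{sectbd} we apply this to $K^{1/p^k}|K$. The examples are constructed in Section~\ref{sectex}.

\section{Preliminaries}
We refer to \cite{EP} for general valuation theory. Results from \cite{BK} are numbered as in its arXiv version of May 2017.

\subsection{Defect}
The defect is multiplicative in towers, and it is a power of $p$ by the Lemma of Ostrowski. So a uv--extension of degree $p$ is either immediate or \textbf{defectless}, that is, of defect $1$. A basis $(b_l)$ of $L|K$ is a \textbf{valuation basis} if $v\sum_l c_lb_l=\min_l v(c_lb_l)$ for all $c_l\in K$. Every finite defectless uv--extension has one: multiply elements whose values represent $vL/vK$ by lifts of a basis of $Lv|Kv$. A valuation basis for $v$ is also one for every coarsening of $v$.

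The following collects Lemmas 4, 5, 7, 9 and 13 of \cite{BK}.

\begin{lemma}\label{known}
Take a finite extension $(L|K,v)$.

\noindent
a) It is a uv--extension if and only if $[L.K^h:K^h]=[L:K]$. In this case $d(L.K^h|K^h,v)=d(L|K,v)$, and $v(a-K^h)=v(a-K)$ for every $a\in L$ that is weakly immediate over $K$.

\noindent
b) If it is a defectless uv--extension, then no element of $L$ is weakly immediate over $K$.

\noindent
c) If $K$ is henselian, then there is a finite defectless extension $V|K$ such that $L.V|V$ is a tower of extensions of degree $p$ and $d(L.V|V,v)=d(L|K,v)$.
\end{lemma}

The next lemma combines Abhyankar's inequality with a special case of the Generalized Stability Theorem \cite{Ku2}.

\begin{lemma}\label{stab}
Take a valued function field $(K|K_0,v)$ of transcendence degree $n$ with $v$ trivial on $K_0$. Then the rational rank of $vK$ is at most $n$. If it equals $n$, then all finite uv--extensions of $K$ are defectless.
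\end{lemma}

\subsection{Cuts and distances}
Put $\Gamma=\widetilde{vK}$. In this paper, a \textbf{cut} is a nonempty initial segment $D$ of $\Gamma$ without largest element; $D=\Gamma$ is allowed. Its \textbf{invariance group} is the convex subgroup $\{\gamma\in\Gamma\mid\gamma+D=D\}$, which does not change when $D$ is shifted. For a convex subgroup $H$ of $\Gamma$, let $H^+$ be the initial segment generated by $H$, let $H^-=\{\gamma\mid\gamma<H\}$, and let $v_H$ be the coarsening of $v$ with values in $\Gamma/H$. Both $H^+$ and, for $H\neq\Gamma$, $H^-$ have invariance group $H$.

We call a cut \textbf{singular} if it is of the form $\gamma+H^+$, and \textbf{regular} otherwise. This plays the role of the distinction between vertically unbounded and vertically bounded cuts in \cite{NN}.

\begin{lemma}\label{reg}
Take a regular cut $D$ with invariance group $H$.

\noindent
a) The image $D/H$ of $D$ in $\Gamma/H$ has no largest element.

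\noindent
b) If $\gamma_0\in D$ and $0<\varepsilon\in\Q$, then $\gamma+\varepsilon(\gamma-\gamma_0)>D$ for all large enough $\gamma\in D$.
\end{lemma}
\begin{proof}
If $\gamma+H$ were the largest element of $D/H$, then $D=\gamma+H^+$. If b) fails, then the set of nonnegative elements of $D-\gamma_0$ is closed under multiplication by $1+\varepsilon$, hence under doubling. It is then the nonnegative part of a convex subgroup, so $D$ is singular.
\end{proof}

For a cut $D$ and a field $E$ between $K$ and $\tilde K$, we define the additive groups
\begin{align*}
I_D&:=\{x\in\tilde K\mid vx>D\}\>,\\
A_D(E)&:=\{x\in\tilde K\mid\mbox{for each $\gamma\in D$ there is $c\in E$ with }v(x-c)\geq\gamma\}\>,\\
G_D(E)&:=A_D(E)/(E+I_D)\>.
\end{align*}
An element is weakly immediate over $E$ with distance $D$ if and only if it lies in $A_D(E)$ and has nonzero class in $G_D(E)$. Moreover,
\begin{equation}\label{absorb}
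A_{D'}(E)\subseteq E+I_D\quad\mbox{ whenever }D'\supsetneq D\>.
\end{equation}
If $a$ is weakly immediate over $K$, then $v(a-K)\subseteq vK$, because $v(a-c)=v(c'-c)$ whenever $v(a-c')>v(a-c)$. Hence $vK\cap\dist(a,K)$ is cofinal in $\dist(a,K)$. In particular, the class modulo $vK$ of a singular distance is determined by its invariance group.

\subsection{Minimal elements}
In this subsection, $(K,v)$ is henselian. Take $a\in\tilde K$ weakly immediate over $K$ with distance $D$. All elements of $a+I_D$ are weakly immediate with the same distance. We call $a$ \textbf{minimal} if none of them has smaller degree over $K$. We say that a statement holds \textbf{for $c$ close to $a$} if it holds for all $c\in K$ for which $v(a-c)$ is large enough in $D$. For a polynomial $g$ we write $g(X+Y)=\sum_i g_i(X)Y^i$.

The next three lemmas are variants of results that go back to Kaplansky \cite{Ka}; see also \cite{KV} and \cite[Lemma~10 and Corollary~17]{BK}. We prove them in the form we need.

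\begin{lemma}\label{min}
Take a minimal element $a$ with distance $D$, and $0\neq g\in K[X]$ of degree $<[K(a):K]$. There is $\gamma_0\in D$ such that for all $c\in K$ with $v(a-c)>\gamma_0$ and all $i$,
\begin{equation}\label{est}
v(g(a)-g(c))>vg(a)=vg(c)\quad\mbox{ and }\quad vg_i(c)\geq vg(c)-i\gamma_0\>.
\end{equation}
The extension $(K(a)|K,v)$ is immediate, of degree $p^\kappa$ with $\kappa\geq 1$.
\end{lemma}
\begin{proof}
By minimality, no root $\xi$ of $g$ lies in $a+I_D$. Choose $\gamma_0\in D$ with $v(a-\xi)\leq\gamma_0$ for all $\xi$. If $v(a-c)>\gamma_0$, then each $(a-\xi)/(c-\xi)$ has residue $1$, and so does $g(a)/g(c)$. The second estimate follows from $g(c+Y)=g(c)\prod_\xi(1+Y/(c-\xi))$. Every nonzero element of $K(a)$ is of the form $g(a)$, so the extension is immediate. Its degree thus equals its defect.
\end{proof}

In particular, a weakly immediate element of degree $\leq p$ is minimal and generates an immediate extension of degree $p$.

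\begin{lemma}\label{degp}
Take an immediate extension $(K(z)|K,v)$ of degree $p$ and put $D=\dist(z,K)$. For every $b\in K(z)\setminus K$ there is $u\in K^\times$ with $\dist(b,K)=vu+D$. If $D$ is regular, then $u$ can be chosen such that also $b-uz\in K+I_{vu+D}$.
\end{lemma}
\begin{proof}
As the extension is immediate, $z$ is weakly immediate, hence minimal. Write $b=g(z)$ with $1\leq\deg g<p$, so that $g_1\neq 0$. Put $\beta=vg_1(z)$ and choose $\gamma_0$ for $g_1$ by Lemma~\ref{min}. Take $c\in K$ with $\gamma:=v(z-c)>\gamma_0$. Since $(g_1)_{i-1}=ig_i$, we have $vg_i(c)\geq\beta-(i-1)\gamma_0$ for $1\leq i<p$. Therefore,
\begin{equation}\label{lin}
v\bigl(b-g(c)-g_1(c)(z-c)\bigr)\>\geq\>\beta+\gamma+(\gamma-\gamma_0)\>,
\end{equation}
and so $v(b-g(c))=\beta+\gamma$. For any $e\in K$, (\ref{est}) applied to $g-e$ gives $v(b-e)<v(b-g(c))$ for $c$ close to $z$. Thus $\dist(b,K)=\beta+D$. If $D$ is regular, then by Lemma~\ref{reg} the right hand side of (\ref{lin}) exceeds $\beta+D$ for $c$ close to $z$. We take $u=g_1(c)$.
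\end{proof}

Part b) of the following lemma is a version of Kaplansky's result on $p$-polynomials \cite[Lemma~10]{Ka}. For its extension to limit key polynomials in arbitrary rank, see Nart and Novacoski \cite{NN}.

\begin{lemma}\label{add}
Assume that $K$ has characteristic $p$. Take a minimal element $a$ of degree $d=p^\kappa$ with distance $D$.

\noindent
a) If $D$ is singular, then $a+I_D$ contains an element of $K^{1/d}$.

\noindent
b) If $D$ is regular, then there are $J\subseteq\{0,\ldots,\kappa-1\}$ and $u_l\in K^\times$ for $l\in J$ such that
\begin{equation}\label{ppol}
a^{d}+\sum_{l\in J}u_la^{p^l}\in K+I_{dD}\quad\mbox{ and }\quad vu_l+p^lD=dD\ \mbox{ for all }l\in J\>.
\end{equation}
\end{lemma}
\begin{proof}
Let $f$ be the minimal polynomial of $a$. As $K$ is henselian, each root $a'$ of $f$ satisfies $v(a'-c)=v(a-c)$ for all $c\in K$. Hence $\sigma:=\min_{a'}v(a-a')>D$, where $\sigma=\infty$ is possible. From $f(a+Y)=\prod_{a'}(Y+a-a')$ we get $vf_i(a)\geq(d-i)\sigma$ for $0<i<d$. Choose $\gamma_0\in D$ such that (\ref{est}) holds for all nonzero $f_i$ with $i\geq 1$. For $c\in K$ with $\gamma:=v(a-c)>\gamma_0$, we have
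\begin{equation}\label{tay}
f(c)+\sum_{i=1}^d f_i(c)(a-c)^i=0\quad\mbox{ and }\quad vf_i(c)\geq(d-i)\sigma\ \mbox{ for }0<i<d\>.
\end{equation}

\noindent
a): \ Let $H$ be the invariance group of $D$. For $c$ close to $a$ we have $D=\gamma+H^+$, so $\sigma-\gamma>H$. The summands in (\ref{tay}) with $0<i<d$ have value at least $d\gamma+(d-i)(\sigma-\gamma)>dD$. Thus $(a-c)^d+f(c)\in I_{dD}$, which means that $c-f(c)^{1/d}\in a+I_D$.

\smallskip\noindent
b): \ Take $0<j<d$ not a power of $p$, and let $i$ be the largest power of $p$ dividing $j$. Then $(f_i)_{j-i}=\binom{j}{i}f_j$ with $\binom{j}{i}$ prime to $p$. If $f_j\ne 0$, then $f_i\ne 0$, and by (\ref{est}) and (\ref{tay}),
\[
v\bigl(f_j(c)(a-c)^j\bigr)\>\geq\>(d-i)\gamma-(j-i)\gamma_0+j\gamma\>\geq\> d\gamma+(\gamma-\gamma_0)\>.
\]
By Lemma~\ref{reg}, this exceeds $dD$ for $c$ close to $a$. Fix such a $c$ and put $u_l=f_{p^l}(c)$. The remaining summands in (\ref{tay}) are additive in $a-c$, so $a^d+\sum_{l<\kappa}u_la^{p^l}\in K+I_{dD}$. If $u_l\neq 0$, then $vu_l\geq(d-p^l)\sigma$ implies $vu_l+p^lD\supseteq dD$. As $u_la^{p^l}\in A_{vu_l+p^lD}(K)$, (\ref{absorb}) allows us to omit the terms for which this inclusion is proper.
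\end{proof}

\subsection{Independent approximations}\label{sectrank}
Take a field $E$ between $K$ and $\tilde K$, and a cut $D$ with invariance group $H$. The valuation ring of $v_H$ on $E$ consists of $0$ and all $u\in E^\times$ with $vu+D\supseteq D$, so it acts on $G_D(E)$. By (\ref{absorb}), its maximal ideal acts as zero. Hence $G_D(E)$ is a vector space over the residue field $Ev_H$. Multiplication by any $u\in E^\times$ induces an isomorphism $G_D(E)\to G_{vu+D}(E)$.

A \textbf{pair over $E$} is a pair $(x,D)$ with $D$ a \emph{regular} cut and $x\in A_D(E)$. In each class $C$ of regular cuts modulo $vE$, choose a representative $D_C$. To a pair $(x,D)$ with $D\in C$ we attach the class of $ux$ in $G_{D_C}(E)$, where $u\in E^\times$ satisfies $vu+D=D_C$. This vector is unique up to a nonzero scalar. For a finite family $\mathcal X$ of pairs, let $W_C\subseteq G_{D_C}(E)$ be spanned by the vectors of its members belonging to $C$, and set
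\[
\rk_E\mathcal X\>:=\>\sum_C\dim W_C\>.
\]
This does not depend on the choices. A pair \textbf{lies in the span} of $\mathcal X$ if its vector lies in the corresponding $W_C$. A family of pairs $(x_i,D_i)$ is \textbf{independent over $E$} if $\rk_E$ of it equals the number of its members. Equivalently, it admits no \textbf{relation}
\begin{equation}\label{rel}
\sum_{i\in J}u_ix_i\in E+I_D\quad\mbox{ with }J\neq\emptyset,\ u_i\in E^\times,\ vu_i+D_i=D\mbox{ for all }i\in J\>.
\end{equation}
Thus $\rk_E\mathcal X$ is the largest size of an independent subfamily of $\mathcal X$. If $E\subseteq E'$, then pairs and relations over $E$ are also pairs and relations over $E'$, whence $\rk_{E'}\mathcal X\leq\rk_E\mathcal X$.

\section{The number of distinct distances in a finite extension}\label{sectLK}
We compare $\rk_E$ with $\rk_{E'}$, first for defectless extensions and then for immediate extensions of degree $p$.

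\begin{lemma}\label{dl}
Take a finite extension $E'|E$ that has a valuation basis for $v_H$. If a family of pairs over $E$ whose cuts have invariance group $H$ is independent over $E$, then it is independent over $E'$.

Consequently, if $(E'|E,v)$ is a finite defectless uv--extension, then $\rk_{E'}\mathcal X=\rk_E\mathcal X$ for every finite family $\mathcal X$ of pairs over $E$.
\end{lemma}
\begin{proof}
Suppose that $\sum_{i\in J}u_ix_i-e\in I_D$ is a relation over $E'$, where $e\in E'$. In the valuation basis $(b_l)$, write $u_i=\sum_lu_{il}b_l$ and $e=\sum_le_lb_l$. Then $v_H(u_{il}b_l)\geq v_Hu_i$ for all $i,l$. Fix $l$ such that equality holds for at least one $i\in J$, and put $z=\sum_iu_{il}x_i-e_l$.

Given $\gamma\in D/H$, choose $c_i\in E$ with $v_H(u_i(x_i-c_i))\geq\gamma$. Then $v_H(\sum_iu_ic_i-e)\geq\gamma$. Taking the $l$-th coordinate, we find that
\[
v_H\Bigl(\bigl(\textstyle\sum_iu_{il}c_i-e_l\bigr)b_l\Bigr)\>\geq\>\gamma\>.
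\]
Since also $v_H(u_{il}b_l(x_i-c_i))\geq\gamma$ for all $i$, we get $v_H(zb_l)\geq\gamma$. As $D/H$ has no largest element, it follows that $z\in I_{D'}$, where $D'=D-vb_l$.

For each $i$ with $u_{il}\ne0$ we have $vu_{il}+D_i\supseteq D'$, with equality at least once. By (\ref{absorb}) we may omit from $z$ the terms for which the inclusion is proper. What remains is a relation over $E$, a contradiction.

The last assertion follows because all cuts in a relation have the same invariance group.
\end{proof}

\begin{lemma}\label{step}
Take an immediate extension $(E'|E,v)$ of henselian fields of degree $p$, a generator $z$, and a finite family $\mathcal X$ of pairs over $E$. Then $\rk_{E'}\mathcal X\geq\rk_E\mathcal X-1$. If $\dist(z,E)$ is singular, then $\rk_{E'}\mathcal X=\rk_E\mathcal X$.
\end{lemma}
\begin{proof}
Since $vE'=vE$, we can compare the contributions of each class $C$ of regular cuts separately. Let $H$ be the invariance group of the cuts in $C$. If $E'v_H\neq Ev_H$, then $[E'v_H:Ev_H]=p$ by the Lemma of Ostrowski for the henselian valuation $v_H$. So $E'|E$ has a valuation basis for $v_H$, and the contribution of $C$ is unchanged by Lemma~\ref{dl}.

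If $E'v_H=Ev_H$, then $G_{D_C}(E)\to G_{D_C}(E')$ is a linear map between vector spaces over the same field. So the contribution of $C$ drops by at most the dimension of its kernel. A nonzero element of the kernel is represented by some $b\in E'\setminus E$ with $\dist(b,E)=D_C$. By Lemma~\ref{degp}, this forces $\dist(z,E)\in C$. This happens for at most one class, and only if $\dist(z,E)$ is regular. For that class we may take $D_C=\dist(z,E)$, and then Lemma~\ref{degp} shows that the kernel is spanned by the class of $z$.
\end{proof}

\begin{proposition}\label{key}
Take a finite extension $(L|K,v)$ of henselian fields with defect $p^m$, and a finite family $\mathcal X$ of pairs over $K$. Assume that $b_1,\ldots,b_t\in L$ are weakly immediate over $K$, with singular distances that are distinct modulo $vK$. Then
\[
\rk_K\mathcal X-\rk_L\mathcal X+t\>\leq\> m\>.
\]
\end{proposition}
\begin{proof}
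By Lemma~\ref{known}~c), there is a tower from $K$ to $L.V$ in which exactly $m$ steps are immediate of degree $p$ and all other steps are defectless. By Lemma~\ref{degp}, all distances in an immediate step are shifts of each other. Call such a step regular or singular according to the type of these distances.

Put $D=\dist(b_i,K)$. Since $b_i\notin K+I_D$ and $b_i\in L.V$, there is a step $E'|E$ with $b_i\notin E+I_D$ and $b_i\in E'+I_D$. Any $b'\in E'\cap(b_i+I_D)$ is weakly immediate over $E$ with distance $D$. By Lemma~\ref{known}~b) the step is immediate, and it is singular. The distances of $b_1,\ldots,b_t$ have distinct invariance groups, so they yield $t$ distinct singular steps.

Hence there are at most $m-t$ regular steps. Lemmas~\ref{dl} and~\ref{step} now give $\rk_L\mathcal X\geq\rk_{L.V}\mathcal X\geq\rk_K\mathcal X-(m-t)$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{MT3}]
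By Lemma~\ref{known}~a) we may assume that $K$ is henselian. Take finitely many weakly immediate elements of $L$ whose distances are distinct modulo $vK$, say $s$ regular and $t$ singular ones. The former, with their distances, form a family $\mathcal X$ with $\rk_K\mathcal X=s$ and $\rk_L\mathcal X=0$. So $s+t\leq m$ by Proposition~\ref{key}.
\end{proof}

\section{The number of distinct distances in bounded degree}\label{sectbd}
In this section $(K,v)$ satisfies the assumptions of Theorem~\ref{MT2}~a). We fix $k\geq 1$ and put $q=p^k$. We call a cut $D$ \textbf{periodic} if it is regular and $p^jD=\beta+D$ for some $\beta\in vK$ and $j\in\{1,\ldots,k\}$. This depends only on the class of $D$ modulo $vK$. If $D$ is periodic, then so is $pD$.

\begin{lemma}\label{per}
Modulo $vK$, weakly immediate elements have at most $\sum_{i=1}^rP_k(\Delta_i)$ periodic distances.
\end{lemma}
\begin{proof}
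Take such a distance $D$, with $p^jD=\beta+D$. Put $\alpha=\beta/(p^j-1)$ and $D'=D-\alpha$. Then $p^jD'=D'$. If $0\in D'$, then the nonnegative elements of $D'$ form the nonnegative part of a convex subgroup, contradicting regularity. So $0\notin D'$, and the nonpositive elements outside of $D'$ form the nonpositive part of a convex subgroup $H\neq\Gamma$. That is, $D=\alpha+H^-$.

Let $H'$ be the next larger convex subgroup. As $vK\cap D$ is cofinal in $D$, there is $\gamma\in vK$ with $\alpha-\gamma\in H'$. After shifting $D$ by $-\gamma$, we have $\alpha\in H'$ and $(p^j-1)\alpha\in vK\cap H'$. Now $H'/H$ is the divisible hull of $\Delta_i=(vK\cap H')/(vK\cap H)$ for some $i$. The class of $D$ is determined by $i$ and the image of $\alpha$ in $\widetilde{\Delta_i}/\Delta_i$, and this image is annihilated by $p^j-1$.
\end{proof}

To count the other distances we separate the periodic part of the Frobenius action from its nilpotent part, in the manner of Fitting's lemma.

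\begin{proposition}\label{nonper}
Assume in addition that $K$ is henselian. Modulo $vK$, the weakly immediate elements of degree $<p^{k+1}$ have at most $km$ distances that are not periodic.
\end{proposition}
\begin{proof}
Put $L=K^{1/q}$. Each of the $k$ steps $K^{1/p^{l+1}}|K^{1/p^l}$ is carried onto $K^{1/p}|K$ by a power of the Frobenius, so $d(L|K,v)=p^{km}$.

Take finitely many of the distances in question, distinct modulo $vK$: regular ones $D_1,\ldots,D_s$, and $t$ singular ones. By Lemma~\ref{min}, each is the distance of a minimal element of degree $p^\kappa$ with $1\leq\kappa\leq k$. By Lemma~\ref{add}~a), the singular ones are distances of elements of $L$.

Let $a_i$ be such a minimal element for $D_i$, of degree $p^\kappa$. Take $J$ as in Lemma~\ref{add}~b), put $h=\min(J\cup\{\kappa\})$, and let $\mathcal Y_i$ be the family of the pairs
\[
(a_i^{p^l},\,p^lD_i)\>,\qquad h\leq l<\kappa\>.
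\]
All its cuts are periodic. Indeed, if $h<\kappa$, then $h\in J$ and $p^{\kappa-h}(p^hD_i)=vu_h+p^hD_i$. Raising (\ref{ppol}) to the power $p^e$ gives a relation which shows that the pair with index $\kappa+e$ lies in the span of those with indices $h+e,\ldots,\kappa+e-1$. By induction on $e$,
\begin{equation}\label{span}
(a_i^{p^l},\,p^lD_i)\ \mbox{ lies in the span of $\mathcal Y_i$ over $K$ for all }l\geq h\>.
\end{equation}
(If $J$ is empty, this says that the vectors of these pairs are zero.)

Let $\mathcal Y$ be the union of the families $\mathcal Y_i$, and let $\mathcal X$ consist of $\mathcal Y$ and the $s$ pairs $(a_i,D_i)$. These $s$ pairs have nonzero vectors and belong to distinct classes, none of which is periodic. Hence
\[
\rk_K\mathcal X\>=\>\rk_K\mathcal Y+s\>.
\]
Let $\mathcal X^q$ be the family of all $(x^q,qD)$ with $(x,D)$ in $\mathcal X$. The automorphism $x\mapsto x^q$ of $\tilde K$ maps $L$ onto $K$ and multiplies values by $q$. So it carries the relations of $\mathcal X$ over $L$ bijectively to those of $\mathcal X^q$ over $K$. Since $k\geq h$ for every $i$, (\ref{span}) shows that $\mathcal X^q$ lies in the span of $\mathcal Y$. Therefore,
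\[
\rk_L\mathcal X\>=\>\rk_K\mathcal X^q\>\leq\>\rk_K\mathcal Y\>=\>\rk_K\mathcal X-s\>.
\]
Proposition~\ref{key} now yields $s+t\leq km$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2} a)]
We have $vK^h=vK$ and, as $K^h|K$ is separable-algebraic, $(K^h)^{1/p}=K^{1/p}.K^h$. By Lemma~\ref{known}~a), passing to $K^h$ preserves $m$ and does not decrease $\ndd_k$. The inequality thus follows from Lemma~\ref{per} and Proposition~\ref{nonper}.

If $p^k=2$, then $P_k(\Delta)=1$ for every $\Delta$. If $\Delta$ has finite rational rank $s$, then $\widetilde\Delta/\Delta$ is a quotient of $(\Q/\Z)^s$. So it is a divisible torsion group whose finite subgroups are generated by $s$ elements, and it embeds in $(\Q/\Z)^s$. This gives
\begin{equation}\label{Pk}
P_k(\Delta)\>\leq\>P_k(\Z^s)\>\leq\>\sum_{j=1}^k(p^j-1)^s\>,
\end{equation}
and the finiteness assertions follow.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{MT1}]
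By Lemmas~\ref{stab} and~\ref{known}~b), we may assume that $vK$ has rational rank at most $n-1$. Then $r\leq n-1$. Since $K_0$ is perfect, $[K^{1/p}:K]=p^n$, so $m\leq n$. For a field of rank $r$ with $[K^{1/p}:K]=p^n$, \cite[Theorem~23]{BK} states that $\ndd_{\rm AS}(K,v)\leq r+n$. This proves a).

If $p^k=2$, then $\sum_iP_k(\Delta_i)=r\leq n-1$. Assume that $p^k>2$. Then for $s,s'\geq1$,
\[
P_k(\Z^s)+P_k(\Z^{s'})\>\leq\>P_k(\Z^{s+s'})\>.
\]
Indeed, the elements of the form $(\alpha,0)$ or $(0,\alpha')$ account for one less than the left hand side, and the element with all coordinates equal to $1/(p^k-1)$ is a further one. The rational ranks of the $\Delta_i$ add up to at most $n-1$, so (\ref{Pk}) gives $\sum_iP_k(\Delta_i)\leq P_k(\Z^{n-1})$. In both cases b) follows from Theorem~\ref{MT2}~a).
\end{proof}

\begin{remark}
If the uv--condition is dropped from the definition of $\ndd_k$, then the bound of Theorem~\ref{MT2}~a) grows by at most $r$. Indeed, if $\dist(a,K)=\dist(a,K^h)$, then this distance is counted in $\ndd_k(K^h,v)$. Otherwise it is the distance of an element of $K^h\setminus K$. By \cite[Theorem~1]{Ku4}, such a distance has the form $\gamma+H^+$ with $\gamma\in vK$ and $H\neq\{0\}$.
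\end{remark}

\section{Valued fields with many distinct distances}\label{sectex}
For a value group contained in $\mathbb R$ and a real number $\lambda$, we write $\lambda^-$ for the cut of all elements smaller than $\lambda$. A valued field of rank $1$ is dense in its henselization. This lets us disregard the uv--condition:

\begin{lemma}\label{uv}
Assume that $(K,v)$ has rank $1$ and that $a$ is weakly immediate over $K$ with distance $D\neq\Gamma$. Then $v(a-K^h)=v(a-K)$, and some $a'\in a+I_D$ generates a uv--extension of $K$ of degree at most $[K(a):K]$.
\end{lemma}
\begin{proof}
The first assertion follows from density. Choose $b\in a+I_D$ minimal over $K^h$, of degree $d\leq[K(a):K]$. Approximating its minimal polynomial, we find a monic $g\in K[X]$ of degree $d$ with $vg(b)>dD$. Some root $a'$ of $g$ lies in $b+I_D$. By minimality, $[K^h(a'):K^h]\geq d\geq[K(a'):K]$. Now apply Lemma~\ref{known}~a).
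\end{proof}

\subsection{Infinitely many distances}\label{sectinf}
Take a power $Q>1$ of $p$ and an element $t$ of value $\mu>0$ in a valued field of characteristic $p$. For $\nu,N\geq0$, put
\[
\rho_\nu=\frac{1-Q^{-\nu}}{Q-1}=\frac{1+Q+\cdots+Q^{\nu-1}}{Q^\nu}\>,\qquad T_N=\sum_{\nu=1}^Nt^{\rho_\nu}\>,\qquad\alpha=\frac{\mu}{Q-1}\>.
\]
In lowest terms, $\rho_\nu$ has denominator $Q^\nu$. Let $a$ be a root of
\begin{equation}\label{aeq}
X^Q-tX-t\>.
\end{equation}
Since $Q\rho_{\nu+1}=1+\rho_\nu$, we have $(a-T_N)^Q-t(a-T_N)=t^{Q\rho_{N+1}}$. The right hand side has value $<Q\alpha$. This forces $v(a-T_N)<\alpha$, so the first term on the left has smaller value than the second. Hence
\begin{equation}\label{aval}
v(a-T_N)\>=\>\rho_{N+1}\mu\>=\>(1-Q^{-N-1})\alpha\>.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MT2} b)]
Take positive real numbers $\omega_1,\omega_2,\ldots$, linearly independent over $\Q$. Equip $F=\F_p(x_1,x_2,\ldots)$ with the valuation given by $vx_i=\omega_i$, and let $K$ be its perfect hull. Put $Q=p^k>2$, and let $a_i$ be a root of (\ref{aeq}) for $t=x_i$. The field $F^{1/Q^N}$ contains $T_N$, and its value group does not contain $\rho_{N+1}\omega_i$. So by (\ref{aval}), this value is the largest element of $v(a_i-F^{1/Q^N})$. It follows that $a_i$ is weakly immediate over $K$ with distance $(\omega_i/(Q-1))^-$. These cuts are distinct modulo $vK=\bigoplus_i\Z[1/p]\omega_i$, because $Q-1>1$ is prime to $p$. By Lemma~\ref{uv}, all of them are counted in $\ndd_k(K,v)$.
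\end{proof}

\subsection{An infinite separable tower}
For the rest of the paper we fix a perfect field $K_0$ of characteristic $p$ and integers $n\geq2$, $k\geq1$ and $1\leq s\leq n-1$. We put $q=p^k$.

Take positive real numbers $\omega_1=1,\omega_2,\ldots,\omega_s$, linearly independent over $\Q$, and put $\omega_i=0$ for $s<i<n$. Set $\Lambda=\sum_i\Z\omega_i$ and $\Omega=\sum_i\omega_i$, and choose an integer $B\geq2\Omega$. On $F=K_0(x_1,\ldots,x_{n-1})$, let $w$ be the monomial valuation with $wx_i=\omega_i$. Then $wF=\Lambda$, and $Fw$ is the rational function field over $K_0$ in the residues of $x_{s+1},\ldots,x_{n-1}$. We extend $w$ to $\tilde F$.

For $1\leq i<n$ and $j\geq1$ choose $b_{i,j}\in\{B,B+1\}$, and put
\[
\lambda_i\>=\>\sum_{j\geq1}b_{i,j}\,q^{1-j}\>.
\]
Each $\lambda_i$ can take uncountably many values. So we can arrange that $\lambda_1,\ldots,\lambda_{n-1}$ are linearly independent over $\Q$ modulo $\Q\Lambda$.

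Starting from $x_{i,0}=x_i$, we choose $x_{i,j}\in\tilde F$ such that
\begin{equation}\label{tower}
x_{i,j}^q+c_{i,j}^q\,x_{i,j}\>=\>x_{i,j-1}\>,\quad\mbox{ where }c_{i,j}=x_{1,j}^{b_{i,j}}\>.
\end{equation}
More precisely, $x_{1,j}$ is one of the $q$ roots of positive value of $g_{1,j}=X^{qb_{1,j}+1}+X^q-x_{1,j-1}$. For $i>1$, $x_{i,j}$ is any root of $g_{i,j}=X^q+c_{i,j}^qX-x_{i,j-1}$. All roots of these polynomials have nonnegative value. By induction, $wx_{1,j}=q^{-j}$, $wc_{i,j}^q=b_{i,j}q^{1-j}$ and $wx_{i,j}=\omega_iq^{-j}$. Now (\ref{tower}) shows that
\[
w(x_{i,j}^q/x_{i,j-1}-1)\>\geq\>(B-\omega_i)q^{1-j}\>\geq\>\Omega q^{1-j}\>.
\]
Raising these quotients to the powers $q^{j-1}$ and multiplying them, we obtain
\begin{equation}\label{unit}
w\bigl(x_{i,j}^{q^j}/x_i-1\bigr)\>\geq\>\Omega\>.
\end{equation}

Let $z_1,z_2,\ldots$ be the sequence $x_{1,1},\ldots,x_{n-1,1},x_{1,2},\ldots,x_{n-1,2},\ldots$, and put
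\[
E_\nu=F^h(z_1,\ldots,z_\nu)\>,\qquad L_j=E_{(n-1)j}\>,\qquad L=\bigcup_jL_j\>.
\]
If $z_\nu=x_{i,j}$, then its conjugates over the henselian field $E_{\nu-1}$ are roots of $g_{i,j}$ of the same value, so $[E_\nu:E_{\nu-1}]\leq q$. By (\ref{unit}), $wL_j\supseteq q^{-j}\Lambda$ and $L_jw\supseteq(Fw)^{1/q^j}$. The fundamental inequality thus gives $[E_\nu:E_{\nu-1}]=q$ for all $\nu$, and
\begin{equation}\label{Lj}
wL_j=q^{-j}\Lambda\>,\qquad L_jw=(Fw)^{1/q^j}\>.
\end{equation}
Further, $g_{i,j}'(z_\nu)=c_{i,j}^q\neq 0$, and this is the product of the differences between $z_\nu$ and the other roots of $g_{i,j}$. So $E_\nu|E_{\nu-1}$ is separable, and every conjugate $z'\neq z_\nu$ over $E_{\nu-1}$ satisfies
\begin{equation}\label{kras}
w(z_\nu-z')\>\leq\>\varepsilon_\nu:=(B+1)q^{1-j}\>.
\end{equation}

\begin{lemma}\label{distL}
Take $Q=p^l$ with $1\leq l\leq k$.

\noindent
a) For $1\leq i<n$, the element $x_i^{1/Q}$ is weakly immediate over $L$ with distance $(\lambda_i/Q)^-$.

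\noindent
b) Take $t=x_1^{e_1}\cdots x_s^{e_s}$ with $1\leq e_i\leq Q-1$. Then every root $a$ of (\ref{aeq}) is weakly immediate over $L$ with distance $\alpha^-$, where $\alpha=wt/(Q-1)$.
\end{lemma}
\begin{proof}
a): \ Put $C_j=c_{i,1}\cdots c_{i,j}$. By induction, (\ref{tower}) gives $x_i=S_j^q+C_j^qx_{i,j}$ with $S_j\in L_j$. The values
\[
\lambda_{i,j}\>:=\>w(C_j^qx_{i,j})\>=\>\omega_iq^{-j}+\sum_{j'=1}^jb_{i,j'}q^{1-j'}
\]
increase strictly with $j$ and tend to $\lambda_i$. By (\ref{Lj}), either $wx_{i,j}\notin p\cdot wL_j$, or $x_{i,j}$ is a unit whose residue is not a $p$-th power in $L_jw$. So $w(x_{i,j}-c^p)\leq wx_{i,j}$ for all $c\in L_j$. Consequently, $w(x_i-c^p)\leq\lambda_{i,j}$ for all $c\in L_j$. Since $S_j^q$ is a $Q$-th power in $L_j$, the largest element of $w(x_i^{1/Q}-L_j)$ is $\lambda_{i,j}/Q$. This proves a).

\smallskip\noindent
b): \ We use the notation of Section~\ref{sectinf}, and note that $\alpha\leq\Omega$. Given $j$, let $N$ be the largest integer such that $Q^N$ divides all $q^je_i$. For $1\leq\nu\leq N$, the monomial
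\[
m_\nu\>=\>\prod_{i=1}^s x_{i,j}^{q^je_i\rho_\nu}
\]
has integer exponents, so it lies in $L_j$. By (\ref{unit}), $w((m_\nu/t^{\rho_\nu})^{Q^\nu}-1)\geq\Omega$. Hence
\[
w(m_\nu-t^{\rho_\nu})\>\geq\>(1-Q^{-\nu})\alpha+Q^{-\nu}\Omega\>\geq\>\alpha\>.
\]
Now (\ref{aval}) gives $w(a-m_1-\cdots-m_N)=\rho_{N+1}wt$. By (\ref{Lj}) and the choice of $N$, this value does not lie in $wL_j$. So it is the largest element of $w(a-L_j)$. It is smaller than $\alpha$, and tends to $\alpha$ as $j\to\infty$.
\end{proof}

\subsection{Passing to a rational function field}
We now adjoin one more variable in such a way that the henselization contains $L$. This use of Krasner's Lemma is taken from Kuhlmann \cite{Ku1}. In our situation $\sum_\nu\varepsilon_\nu$ converges, which allows the new variable to contribute bounded distances of its own.

Put $d_1=1$. If $z_\nu=x_{i,j}$, put $d_{\nu+1}=d_\nu x_{1,j}^{b_\nu}\in E_\nu$ with $b_\nu\in\{q(B+1)+1,\,q(B+1)+2\}$. Then $wd_{\nu+1}>wd_\nu+\varepsilon_\nu$. Define
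\[
y_\nu\>=\>(d_1z_1)^q+\cdots+(d_\nu z_\nu)^q\>,\qquad\tau_\nu\>=\>q\cdot w(d_\nu z_\nu)\>.
\]
Since $0\leq wz_\nu\leq\varepsilon_\nu$, we have
\begin{equation}\label{tau}
\tau_\nu\>\leq\>q(wd_\nu+\varepsilon_\nu)\><\>\tau_{\nu+1}\>.
\end{equation}
So $(y_\nu)$ is a pseudo Cauchy sequence. The limit $\lambda_n:=\lim\tau_\nu=q\lim wd_\nu$ is finite, and takes uncountably many values as the $b_\nu$ vary. We choose them such that
\begin{equation}\label{indep}
\lambda_1,\ldots,\lambda_n\ \mbox{ are linearly independent over $\Q$ modulo }\Q\Lambda\>.
\end{equation}

\begin{lemma}\label{limit}
If $\xi$ is a pseudo limit of $(y_\nu)$ in a valued extension field of $\tilde F$, then $L\subseteq F(\xi)^h$. In particular, $\xi\notin\tilde F$.
\end{lemma}
\begin{proof}
We have $E_0=F^h\subseteq F(\xi)^h$. Assume that $E_{\nu-1}\subseteq F(\xi)^h$. By separability, $E_\nu=E_{\nu-1}(z_\nu^q)=E_{\nu-1}(y_\nu)$. By (\ref{kras}) and (\ref{tau}), every conjugate $y'\neq y_\nu$ over $E_{\nu-1}$ satisfies
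\[
w(y_\nu-y')\>\leq\>q(wd_\nu+\varepsilon_\nu)\><\>\tau_{\nu+1}\>=\>w(\xi-y_\nu)\>.
\]
Krasner's Lemma over $F(\xi)^h$ yields $y_\nu\in F(\xi)^h$, completing the induction. The last assertion holds because $L|F^h$ is infinite.
\end{proof}

As $\tilde F$ is algebraically closed, $(y_\nu)$ is therefore of transcendental type over $\tilde F$. By \cite[Theorem~2]{Ka}, there is an immediate transcendental extension $(\tilde F(y),w)$ in which $y$ is a pseudo limit of $(y_\nu)$. We put $x_n=y$ and
\[
K\>=\>F(y)\>=\>K_0(x_1,\ldots,x_n)\>.
\]

\begin{proposition}\label{distK}
We have $wK=\Z[1/p]\Lambda$, and $Kw$ is the perfect hull of $Fw$. The assertions of Lemma~\ref{distL} hold with $K$ or $K^h$ in place of $L$, and then part a) also holds for $i=n$.
\end{proposition}
\begin{proof}
Since no $\xi\in\tilde F$ is a pseudo limit of $(y_\nu)$,
\begin{equation}\label{ybd}
w(y-\xi)<\lambda_n\quad\mbox{ for all }\xi\in\tilde F\>.
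\end{equation}
So $(y-\xi)/(y_\nu-\xi)$ has residue $1$ for large $\nu$. By factorization, the same holds for $g(y)/g(y_\nu)$, for every nonzero $g\in\tilde F(Y)$. Hence $L(y)|L$ is immediate. Moreover, for $a\in\tilde F\setminus L$ and $g\in L(Y)$ we get $w(a-g(y))=w(a-g(y_\nu))$ for large $\nu$. Thus $w(a-L(y))=w(a-L)$, and Lemma~\ref{distL} holds over $L(y)$.

Next, take $g\in L(Y)$ and put $R=Y-g^p$. Then $R'=1$, so $1/R=R'/R$ is a linear combination of fractions $1/(Y-\xi)$, $\xi\in\tilde F$, with integer coefficients. By (\ref{ybd}), $w(y-g(y)^p)<\lambda_n$. On the other hand, each $y_\nu$ is a $q$-th power in $L$, and $w(y-y_\nu)$ tends to $\lambda_n$. So for $Q=p^l$ with $1\leq l\leq k$, the element $y^{1/Q}$ is weakly immediate over $L(y)$ with distance $(\lambda_n/Q)^-$.

Finally, $K\subseteq L(y)\subseteq K^h$ by Lemma~\ref{limit}, and $K$ is dense in $K^h$. So these three fields have the same value group and residue field, which are given by (\ref{Lj}), and bounded distances over them agree.
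\end{proof}

\subsection{Optimality of the bounds}
By Proposition~\ref{distK} and (\ref{indep}), the elements $x_i^{1/p^l}$ with $1\leq i\leq n$ and $1\leq l\leq k$ have $kn$ distances that are distinct modulo $wK$. They lie in $K^{1/q}$. This extension has degree $p^{kn}$, and it is immediate since $wK$ is $p$-divisible and $Kw$ is perfect. With $k=1$ and $n=m$, we see that the bound of Theorem~\ref{MT3} is attained for $m\geq2$. For $m=1$ take $K(x_1^{1/p})|K$, and for $m=0$ the trivial extension. This completes the proof of Theorem~\ref{MT3}.

For Artin--Schreier extensions we treat each rank separately. We use the deformation of purely inseparable extensions into Artin--Schreier extensions from \cite{Ku3}, and Abhyankar's classical example $X^p-X-1/x$.

\begin{proposition}\label{AS}
For every $r\in\{1,\ldots,n-1\}$ there is a valuation $v$ of rank $r$ on $K=K_0(x_1,\ldots,x_n)$, trivial on $K_0$, such that $\ndd_{\rm AS}(K,v)=n+r$.
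\end{proposition}
\begin{proof}
Take $(K,w)$ as above with $s=k=1$, so that $wK=\Z[1/p]$. Choose $d\in K^\times$ with $(p-1)wd\geq\lambda_i$ for all $i$. For $1\leq i\leq n$, let $\vartheta_i$ be a root of $X^p-d^{p-1}X-x_i$. Then $w\vartheta_i\geq0$ and $(\vartheta_i-x_i^{1/p})^p=d^{p-1}\vartheta_i$, so $w(\vartheta_i-x_i^{1/p})\geq\lambda_i/p$. By Proposition~\ref{distK}, $\vartheta_i$ is weakly immediate over $K$ and $K^h$ with distance $(\lambda_i/p)^-$. Likewise, a root $\vartheta_0$ of $X^p-x_1^{p-1}X-x_1^{p-1}$ is weakly immediate over both fields, with distance $1^-$.

By Lemmas~\ref{min} and~\ref{known}~a), all $(K(\vartheta_i)|K,w)$ are immediate uv--extensions of degree $p$. They are Artin--Schreier extensions, with generators $\vartheta_0/x_1$ and $\vartheta_i/d$. By (\ref{indep}), their $n+1$ distances are distinct modulo $wK$.

The field $Kw$ is the perfect hull of $Fw=K_0(\bar x_2,\ldots,\bar x_{n-1})$, where $\bar x_i$ is the residue of $x_i$. Let $\bar v$ be the monomial valuation on $Fw$ that sends $\bar x_2,\ldots,\bar x_r$ to the standard basis of the lexicographically ordered group $\Z^{r-1}$, and the other variables to $0$. Extend it to $Kw$, and let $v$ be the composition of $w$ and $\bar v$. It has rank $r$. Write $\pi:\widetilde{vK}\to\widetilde{wK}=\Q$ for the projection.

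Every extension of $v$ to a finite extension of $K$ is composed of an extension of $w$ and one of $\bar v$. So the $K(\vartheta_i)|K$ are immediate uv--extensions also for $v$. Since $w(\vartheta_i-K)$ has no largest element, the distance of $\vartheta_i$ for $v$ is the preimage under $\pi$ of its distance for $w$. This gives $n+1$ distances that are distinct modulo $vK$, all with invariance group $\ker\pi$.

For $2\leq i\leq r$, let $\eta_i$ be a root of $X^p-X-1/x_i$, and let $\bar\eta_i$ be its residue under $w$. The element $\bar\eta_i-\sum_{\nu=1}^N\bar x_i^{-1/p^\nu}$ is a root of $X^p-X-\bar x_i^{-1/p^N}$. So under every extension of $\bar v$ it has the value $-\bar v\bar x_i/p^{N+1}$, which is not in the value group of $(Fw)^{1/p^N}$. Thus $\bar\eta_i$ generates an extension of $(Fw)^{1/p^N}$ of degree and ramification index $p$, and this value is the largest element of $\bar v(\bar\eta_i-(Fw)^{1/p^N})$. Taking the union over $N$, we see that $(Kw(\bar\eta_i)|Kw,\bar v)$ is an immediate uv--extension of degree $p$. Hence the same holds for $(K(\eta_i)|K,v)$.

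For $c\in K$ we have $w(\eta_i-c)\leq0$, and in case of equality $v(\eta_i-c)=\bar v(\bar\eta_i-\bar c)$. So the values $-vx_i/p^N$ are cofinal in $v(\eta_i-K)$. That is, $\dist(\eta_i,K)=H_i^-$, where $H_i$ is the largest convex subgroup of $\widetilde{vK}$ not containing $vx_i$. The groups $H_2,\ldots,H_r$ and $\ker\pi$ are distinct, so we have found $r-1$ further distances. Thus $\ndd_{\rm AS}(K,v)\geq n+r$, and equality holds by \cite[Theorem~23]{BK}.
\end{proof}

With $r=n-1$, the proposition shows that the bound in Theorem~\ref{MT1}~a) is attained. If $p^k=2$, then the bound in part b) is also $2n-1$, and the same valuation attains it.

If $p^k>2$, then $P_k(\Z^{n-1})\geq 2^{n-1}\geq n-1$. We take $(K,w)$ with $s=n-1$, so that $\Lambda\simeq\Z^{n-1}$. Every element of $\Q\Lambda/\Lambda$ annihilated by $p^l-1$ is represented by some
\[
\alpha\>=\>\frac{e_1\omega_1+\cdots+e_s\omega_s}{p^l-1}\quad\mbox{ with }1\leq e_i\leq p^l-1\>.
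\]
For $1\leq l\leq k$, Proposition~\ref{distK} and Lemma~\ref{uv} show that the cuts $\alpha^-$ are counted in $\ndd_k(K,w)$. These elements of $\Q\Lambda/\Lambda$ have order prime to $p$, so they remain distinct modulo $wK=\Z[1/p]\Lambda$. They yield $P_k(\Z^{n-1})$ classes of distances. By (\ref{indep}), these differ from the $kn$ classes of the cuts $(\lambda_i/p^l)^-$. Hence $\ndd_k(K,w)=kn+P_k(\Z^{n-1})$, which completes the proof of Theorem~\ref{MT1}.

\begin{thebibliography}{99}

\bibitem{BK} A.~Blaszczok and F.-V.~Kuhlmann, \emph{Counting the number of distinct distances of elements in valued field extensions}, J. Algebra \textbf{509} (2018), 192--211; arXiv:1705.09541.

\bibitem{C} S.~D.~Cutkosky, \emph{Erratic birational behavior of mappings in positive characteristic}, arXiv:2111.12818.

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer Monographs in Mathematics, Springer, Berlin, 2005.

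\bibitem{Ka} I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{Ku1} F.-V.~Kuhlmann, \emph{Value groups, residue fields and bad places of rational function fields}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4559--4600.

\bibitem{Ku2} F.-V.~Kuhlmann, \emph{Elimination of ramification I: The generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem{Ku3} F.-V.~Kuhlmann, \emph{A classification of Artin--Schreier defect extensions and characterizations of defectless fields}, Illinois J. Math. \textbf{54} (2010), 397--448.

\bibitem{Ku4} F.-V.~Kuhlmann, \emph{Approximation of elements in henselizations}, Manuscripta Math. \textbf{136} (2011), 461--474.

\bibitem{KV} F.-V.~Kuhlmann and I.~Vlahu, \emph{The relative approximation degree in valued function fields}, Math. Z. \textbf{276} (2014), 203--235.

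\bibitem{NN} E.~Nart and J.~Novacoski, \emph{Minimal limit key polynomials}, arXiv:2311.13558.

\end{thebibliography}
\end{document}
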